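\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{main}{Main Theorem}

\title{\bf A quadratic defect relation and the Picard theorem for derived curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the $k$-th derived curve of a linearly nondegenerate entire curve in $\PP^n(\C)$, we prove that the defects of generic decomposable hyperplanes satisfy $\sum\delta^2\le (n+1)^2/\big((k+1)(n-k)\big)$. In the middle dimension this bound is $4$, and it is optimal for every odd $n\geq3$. The relation extends, asymptotically sharply, to degenerate curves. We also determine all families of decomposable hyperplanes, in arbitrary position, for which Picard's theorem holds, and we find the exact number of generic ones that it requires.
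\end{abstract}

\noindent\textbf{\textit{Keywords:}} Value distribution theory, derived curves, Second Main Theorem, defect relation, Picard theorem, Schubert varieties, Wronskians

\noindent\textbf{\textit{Mathematics Subject Classification:}} 32H30, 32H25, 14M15

\section{Introduction}

Picard's theorem allows a transcendental meromorphic function at most two values that are taken finitely often, and Nevanlinna's defect relation~\cite{Nev} is its quantitative form. For an entire curve in $\PP^N(\C)$ and hyperplanes in general position, both statements have sharp analogs. The conclusion of Picard requires $N+2$ hyperplanes if the curve is linearly nondegenerate (Borel~\cite{Bor}), and $2N+1$ otherwise (see Fujimoto~\cite{Fu72} and Green~\cite{Gr}). The corresponding defect relations are due to Cartan~\cite{Ca} and Nochka~\cite{No}.

H.~and J.~Weyl~\cite{We} and Ahlfors~\cite{Ah} studied how often the osculating $k$-planes of the curve meet a given subspace $L$ of codimension $k+1$. These planes trace out the derived curve $F_k$ in $\PP\big(\Lambda^{k+1}(\C^{N+1})\big)$, and the $k$-planes meeting $L$ are those lying on a {\sl decomposable hyperplane}, of which $L$ is called the {\sl center}. Ahlfors obtained a second main theorem, Fujimoto~\cite{Fu82} found its optimal truncation level, and Chen~\cite{Ch} treated degenerate curves. Huynh and Xie~\cite{HX} united these results: if the linear span of $f:\C\to\PP^N(\C)$ has dimension $n$, and if $A_1,\dots,A_q$ are decomposable hyperplanes in general position not containing $F_k(\C)$, then
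\begin{equation}\label{HX}
\bigg(q-2\binom{N+1}{k+1}+\binom{n+1}{k+1}\bigg)T_{F_k}(r)\le\sum_{i=1}^qN_{F_k}^{[(k+1)(n-k)]}(r,A_i)+S_f(r).
\end{equation}
Recent accounts of the subject can be found in the introductions of~\cite{GHX,Kat}.

For $n=N$, the estimate~\eqref{HX} says nothing until $q>\binom{n+1}{k+1}$. Under its hypothesis this is unavoidable, since the derived curves of an exponential curve omit all Pl\"ucker coordinate hyperplanes. But the centers of those hyperplanes are very special. One would like to know how many generic centers are really needed, how large their defects can be, and which configurations obey Picard's theorem at all. We answer these three questions.

If $A_i$ is defined by $a_0\wedge\dots\wedge a_k$ and $E\subset\C^{N+1}$ is a linear subspace, let $\rk_iE$ be the rank of the linear forms $a_0,\dots,a_k$ on $E$.

\begin{defi}
The family $A_1,\dots,A_q$ is in {\sl Schubert general position} if every linear subspace $E\subset\C^{N+1}$ satisfies
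\begin{equation}\label{SGP}
\sum_{i=1}^q(\dim E-\rk_iE)(k+1-\rk_iE)\le\dim E\cdot(N+1-\dim E).
\end{equation}
\end{defi}

For $k=0$ this is the usual general position. The summands in~\eqref{SGP} are the codimensions of Schubert varieties through $E$, and the right side is the dimension of the Grassmannian. So by Kleiman's theorem~\cite{Kl} the condition holds for a {\sl generic} family, meaning one in a nonempty Zariski open set. It also holds when the centers osculate a rational normal curve at distinct points~\cite{EH}. Put
\[
Q:=\frac{(n+1)\big(n+1+(k+2)(N-n)\big)}{(k+1)(n-k)}.
\]

\begin{thm}\label{A}
Let $f:\C\to\PP^N(\C)$ be an entire curve whose linear span has dimension $n$, and let $0\le k<n$. Let $A_1,\dots,A_q$ be decomposable hyperplanes in Schubert general position, none containing $F_k(\C)$. Then
\begin{equation}\label{SMT}
\big(q-\sqrt{Qq}\,\big)\,T_{F_k}(r)\le\sum_{i=1}^qN_{F_k}^{[(k+1)(n-k)]}(r,A_i)+S_f(r),
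\end{equation}
and the truncated defects satisfy
\begin{equation}\label{DR}
\sum_{i=1}^q\delta_{F_k}^{[(k+1)(n-k)]}(A_i)^2\le Q.
\end{equation}
\end{thm}

When $N=n=2k+1$ we have $Q=4$. Thus five generic centers suffice in every odd dimension, where~\eqref{HX} asks for exponentially many. The canonical bundle of the Grassmannian is $\mathcal O(-n-1)$, so Griffiths' conjecture predicts nothing for so few hyperplanes once $n\geq5$. The constant $4$ is attained for all odd $n\ge3$. In general, the best constant in~\eqref{DR} is at least $Q-2$ if $N=n$, and at least $\frac n{n+2}Q-2$ in all cases (Subsection~\ref{sharp}).

Both parts of Theorem~\ref{A} come from one weighted inequality.

\begin{main}
Under the hypotheses of Theorem~\ref{A}, let $w_1,\dots,w_q\in[0,1]$ satisfy $\sum_iw_i^2\le Q$. Then
\[
\Big(\sum_{i=1}^qw_i-Q\Big)T_{F_k}(r)\le\sum_{i=1}^qw_i\,N_{F_k}^{[(k+1)(n-k)]}(r,A_i)+S_f(r).
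\]
\end{main}

We now drop every assumption on position. Call a family {\sl exceptional} for $f$ if all the sets $F_k^{-1}(A_i)$ are finite. Say that a family in $\PP\big(\Lambda^{k+1}(\C^{n+1})\big)$ {\sl splits} if $\C^{n+1}=E_1\oplus E_2$ with $E_1,E_2\ne0$ and $\rk_iE_1+\rk_iE_2=k+1$ for all $i$. This means that each center is spanned by its intersections with $E_1$ and $E_2$.

\begin{thm}\label{B}
Let $0\le k<n$, and let $A_1,\dots,A_q$ be arbitrary decomposable hyperplanes of $\PP\big(\Lambda^{k+1}(\C^{n+1})\big)$. Let $G\subset\mathrm{PGL}_{n+1}(\C)$ be the group preserving each center.
\begin{itemize}
\item[(a)] The family is exceptional for some transcendental, linearly nondegenerate entire curve in $\PP^n(\C)$ if and only if it splits, that is, if and only if $G$ contains a one-dimensional algebraic torus.
\item[(b)] There is a constant $C$ such that all linearly nondegenerate entire curves satisfy
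\[
T_f(r)\le C\sum_{i=1}^qN_{F_k}^{[1]}(r,A_i)+S_f(r)
\]
if and only if $G$ is trivial.
\end{itemize}
\end{thm}

This leads to the exact counterparts of the numbers $N+2$ and $2N+1$.

\begin{thm}\label{C}
Let $0\le k<N$, and let $A_1,\dots,A_q$ be in Schubert general position.
\begin{itemize}
\item[(a)] Suppose that $q\ge5$ if $N=2k+1\ge3$, and that
\[
q\ge\frac{N(N+2)}{(k+1)(N-k)}
\]
otherwise. Then the family is exceptional for no transcendental, linearly nondegenerate entire curve in $\PP^N(\C)$.
\item[(b)] Suppose that $q\ge(k+1)(N-k)+\big\lfloor\frac N{k+1}\big\rfloor+1$. Then the family is exceptional for no transcendental entire curve in $\PP^N(\C)$ whose span has dimension greater than $k$.
\end{itemize}
In each case the conclusion is false for a generic family with any smaller number of members.
\end{thm}

Theorem~\ref{A} does not contain~\eqref{HX}. The two hypotheses of position differ, and the coefficient in~\eqref{HX} is the better one when $k=0$ or when $q$ is very large. Also, the curves showing that Theorem~\ref{C} is sharp meet the $A_i$ finitely often; we do not claim that they omit them.

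Section~\ref{prelim} collects notation and linear algebra. The Main Theorem is proved in Section~\ref{proofmain}, Theorem~\ref{B} in Section~\ref{proofB}, and the other statements in Section~\ref{appl}. The proofs in~\cite{Fu82,HX} use a determinant of size $\binom{n+1}{k+1}$. We work instead with the Hermitian norm that the $n$-jet of $f$ defines on linear forms. This point of view goes back to Vojta's analogy between derived curves and successive minima~\cite[Ch.~6]{Vo87}, and Lemma~\ref{HM} is a form of the Hilbert--Mumford criterion (compare~\cite{KN}). The flag of Subsection~\ref{flagsec} is modeled on Nochka's construction as presented in~\cite{Vo07}. Lemma~\ref{LDL} and the weight in~\eqref{ordW} come from Fujimoto~\cite{Fu82}. Generic configurations with trivial stabilizer have been studied in algebra; see~\cite{BGS,Kac}.

\section{Preliminaries}\label{prelim}

\subsection{Nevanlinna theory and derived curves}

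We use the standard functions $T$, $m$, $N$, $N^{[\cdot]}$ of~\cite{HX,NW}, and $(g)_0$ is the zero divisor of $g$. The symbol $S_f(r)$ stands for a function that is $O(\log^+T_f(r)+\log r)$ outside a set of finite measure. When $f$ is rational it stands for $O(1)$.

Let $\widetilde f$ be a reduced representation of $f$, chosen polynomial if $f$ is rational. Put $\widetilde F_k=\widetilde f\wedge\widetilde f'\wedge\dots\wedge\widetilde f^{(k)}$, and let $\mathcal D$ be the divisor of common zeros of its coordinates. The derived curve is $F_k=[\widetilde F_k]$, and
\begin{equation}\label{Tk}
T_{F_k}(r)+N(r,\mathcal D)=\int_0^{2\pi}\log\|\widetilde F_k(re^{it})\|\,\frac{dt}{2\pi}+O(1).
\end{equation}
The truncated defects are $\delta^{[j]}_{F_k}(A)=\liminf_{r\to\infty}\big(1-N^{[j]}_{F_k}(r,A)/T_{F_k}(r)\big)\in[0,1]$. For $k<n$ it is classical that $T_f=O(T_{F_k})+S_f$; see~\cite{Fu93,We}. Hence $S_f=o(T_{F_k})$ outside a set of finite measure.

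\subsection{Hermitian norms and Grassmann algebra}

Let $V$ be a $d$-dimensional vector space with a fixed Hermitian norm, to which the word ``orthonormal'' always refers. Given another Hermitian norm $h$, choose an orthonormal basis $e_1,\dots,e_d$ that is orthogonal for $h$, ordered so that the {\sl exponents} $\lambda_a=\log h(e_a)$ are nonincreasing. Set $\lambda_{d+1}=0$.

For a subspace $X$ with orthonormal basis $v_1,\dots,v_y$, let $\ell_h(X)$ be the logarithm of the $h$-norm of $v_1\wedge\dots\wedge v_y=\sum_Ix_Ie_I$. Thus $\ell_h(0)=0$ and
\begin{equation}\label{ell}
\ell_h(X)=\frac12\log\sum_{|I|=y}|x_I|^2\exp\Big(2\sum_{a\in I}\lambda_a\Big).
\end{equation}
The maximum of $\ell_h$ over subspaces of dimension $y$ is
\begin{equation}\label{Lambda}
\Lambda_y(h):=\lambda_1+\dots+\lambda_y=\sum_{a=1}^d\min(a,y)\,(\lambda_a-\lambda_{a+1}).
\end{equation}
In statements about norms, $C$ denotes constants that may depend on the given subspaces and weights, but not on $h$.

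\begin{lem}\label{HM}
Let $X_1,\dots,X_q\subset V$ be subspaces and let $w_i\ge0$. Let $\rho_a$ be the minimum of $\sum_iw_i\dim\big(X_i/(X_i\cap U)\big)$ over all $U\subset V$ of codimension $a$. Then
\[
\sum_iw_i\,\ell_h(X_i)\ge\sum_{a=1}^d\rho_a(\lambda_a-\lambda_{a+1})-C.
\]
\end{lem}

\begin{proof}
Fix an orthonormal basis $e^0$, and let $U_a$ be the span of $e^0_{a+1},\dots,e^0_d$. By Gaussian elimination, $X_i$ has a nonzero Pl\"ucker coordinate $x_{I_i}$ with $|I_i\cap[1,a]|=\dim\big(X_i/(X_i\cap U_a)\big)$ for all $a$. These coordinates stay bounded away from zero for all orthonormal bases near $e^0$. If such a basis is the one chosen for $h$, then~\eqref{ell} gives
\[
\ell_h(X_i)\ge\sum_{a\in I_i}\lambda_a-C=\sum_{a=1}^d|I_i\cap[1,a]|\,(\lambda_a-\lambda_{a+1})-C.
\]
Multiply by $w_i$ and add. For $a<d$ the difference $\lambda_a-\lambda_{a+1}$ is nonnegative and its coefficient is at least $\rho_a$. For $a=d$ the coefficient equals $\rho_d$. We conclude by compactness of the unitary group.
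\end{proof}

\begin{lem}\label{graded}
Let $0=Y_0\subset\dots\subset Y_t=V$. Give $Y_s/Y_{s-1}$ the subquotients of both norms, and write $h_s$ for that of $h$. For $X\subset V$, let $X^s$ be the image of $X\cap Y_s$ in $Y_s/Y_{s-1}$. Then
\[
\ell_h(X)\ge\sum_s\ell_{h_s}(X^s)-C,\qquad\ell_{h_s}(Y_s/Y_{s-1})=\ell_h(Y_s)-\ell_h(Y_{s-1}).
\]
In particular, for any two subspaces $X$ and $Y$,
\begin{equation}\label{submod}
\ell_h(X)+\ell_h(Y)\ge\ell_h(X+Y)+\ell_h(X\cap Y)-C.
\end{equation}
\end{lem}

\begin{proof}
Take a basis of $X$ adapted to the subspaces $X\cap Y_s$. The norm of its wedge product is the product of the distances from each vector to the span of its predecessors. For a vector added at step $s$, enlarging this span by $Y_{s-1}$ can only decrease the distance. This gives the inequality. The same product formula gives $\ell_h(Z)=\ell_h(Y)+\ell_h(Z/Y)$ for $Y\subset Z$, with the quotient norms on $Z/Y$. For~\eqref{submod}, use the flag $0\subset Y\subset V$.
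\end{proof}

\begin{lem}\label{cut}
Let $h^+$ and $h^-$ be the norms with the same orthogonal basis as $h$, and with exponents $\max(\lambda_a,0)$ and $\min(\lambda_a,0)$. If $\dim X=y$, then
\[
\ell_{h^+}(X)+\ell_{h^-}(X)-C\le\ell_h(X)\le\Lambda_y(h^+)+\ell_{h^-}(X),
\]
with equality on the right when $X=V$.
\end{lem}

\begin{proof}
The claims about the right side follow from~\eqref{ell}. For the left side, take an orthonormal basis $(v_j)$ of $X$ that is orthogonal for $h$. We have $h^+(v_j)^2\le1+h(v_j)^2$ and $h^-(v_j)\le\min(1,h(v_j))$. So $h^+(v_j)h^-(v_j)\le\sqrt2\,h(v_j)$, and Hadamard's inequality finishes the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{proofmain}

\subsection{Notation and conventions}

Write
\[
p=k+1,\quad u=n-k,\quad d=p+u=n+1,\quad c=N-n,\quad R=d+(p+1)c,
\]
so that $Q=dR/(pu)$. We may assume that $\tau:=\sum_iw_i-Q$ is nonnegative.

Let $V$ be the space of linear forms on the span of $\widetilde f(\C)$, with a fixed Hermitian norm. Composition with $\widetilde f$ identifies $V$ with a $d$-dimensional space of entire functions. For $U\subset V$, let $\Wr(U)\not\equiv0$ be the Wronskian of an orthonormal basis of $U$, with $\Wr(0)=1$. Since $F_k(\C)\not\subset A_i$, the forms defining $A_i$ span a $p$-dimensional subspace $W_i\subset V$, and
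\[
F_k^*A_i=(\Wr W_i)_0-\mathcal D.
\]

For $U\subset V$ of codimension $a$, put $r_i(U)=\dim\big(W_i/(W_i\cap U)\big)=\rk_i(U^\perp)$ and
\[
\rho(U)=\sum_iw_i\,r_i(U)-\tau\min(a,p),\qquad\psi(U)=\rho(U)-\frac{Ra}u.
\]
Then $\rho(V)=0$, $\rho(0)=Qp$ and $\psi(0)=\psi(V)=0$.

\subsection{A numerical estimate}

The next lemma is the only step of the proof that uses Schubert general position. Consider the decreasing function
\[
\theta(x)=\frac{d-(p+1)x}{d-x}=1-\frac{px}{d-x}\qquad(0\le x<d).
\]

\begin{lem}\label{num}
Let $U\subset V$ have codimension $a\ge1$ and dimension $j\ge1$.
\begin{itemize}
\item[(i)] If $\psi(U)<0$, then $(p+1)j<d$ and $-\psi(U)\le\frac cu\big(d-(p+1)j\big)$.
\item[(ii)] Let $a'=\max(1,a-p+1)$. If $\theta(a')>0$, then $\psi(U)\ge\frac cu\,j\,\theta(a')$.
\end{itemize}
\end{lem}

\begin{proof}
The integers $\epsilon_i=\min(a,p)-r_i(U)$ are nonnegative, and~\eqref{SGP} for $E=U^\perp$ reads $\sum_i\epsilon_i(\epsilon_i+|p-a|)\le a(j+c)$. Put $\epsilon=\sum_iw_i\epsilon_i$, so that $\rho(U)=Q\min(a,p)-\epsilon$. We have $\epsilon\le\sum\epsilon_i\le\sum\epsilon_i^2$, and $\epsilon^2\le Q\sum\epsilon_i^2$ by Cauchy--Schwarz. Therefore
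\begin{equation}\label{two}
\frac{\epsilon^2}Q+|p-a|\,\epsilon\le a(j+c),\qquad(1+|p-a|)\,\epsilon\le a(j+c).
\end{equation}
The left side of the first inequality equals
\[
Q\Big(a-\frac\rho Q\Big)\Big(p-\frac\rho Q\Big)=Q\Big(\frac{au}d-\frac\psi Q\Big)\Big(\frac{pj}d-\frac\psi Q\Big)=\frac{Raj-(au+pj)\psi}d+\frac{\psi^2}Q.
\]
Discarding $\psi^2/Q$, we obtain
\begin{equation}\label{psi}
\psi(U)\ge\frac{ca\,(pj-a)}{au+pj}.
\end{equation}
Since $a-pj=d-(p+1)j$, this proves (i).

For (ii), write $\theta=\theta(a')$. If $a=1$, the second inequality in~\eqref{two} gives
\[
\psi=\frac Rp-\epsilon\ge\frac{R-d-c}p=c\ge\frac cu(u-1)=\frac cu\,j\theta.
\]
If $p=1$, it gives $\epsilon\le j+c\le d(j+c)/u$, whence
\[
\psi=\frac{Rj}u-\epsilon\ge\frac cu(2j-d)=\frac cu\,j\theta.
\]
Now let $a,p\ge2$. By~\eqref{psi} it suffices to show that
\begin{equation}\label{need}
\frac aj+\theta+\theta\,\frac{pj}{au}\le p.
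\end{equation}
If $a\ge p$, then $a\le pa'$ and $d-a'=j+p-1\le pj$, so $a/j\le p(1-\theta)$. Also $pj\le au$. Hence the left side of~\eqref{need} is at most $p(1-\theta)+2\theta\le p$. If $2\le a<p$, then $\theta=(u-1)/(d-1)\le(u-1)/j$, and the left side is at most
\[
\frac{a+u-1}j+\frac pa=1+\frac{2a-p-1}j+\frac pa\le a-1+\frac pa\le p.\qedhere
\]
\end{proof}

\subsection{A flag in place of Nochka's weights}\label{flagsec}

Set $Y_0=0$. If $Y_{s-1}\ne V$, let $\mu_s$ be the maximum of
\[
\frac{\rho(Y_{s-1})-\rho(U)}{\dim U-\dim Y_{s-1}}\qquad(U\supsetneq Y_{s-1}),
\]
and let $Y_s$ be a maximizer of largest dimension. The process ends with $Y_{l+1}=V$ for some $l\ge0$. We have $\mu_{s+1}<\mu_s$ for $1\le s\le l$, since otherwise $Y_{s+1}$ would have been preferred to $Y_s$. Put
\[
y_s=\dim Y_s,\qquad y=y_l,\qquad b_s=\mu_s-\mu_{s+1}>0\quad(1\le s\le l),\qquad b_{l+1}=\mu_{l+1}.
\]
By construction,
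\begin{equation}\label{semistable}
\rho(U)-\rho(Y_s)\ge\mu_s\dim(Y_s/U)\qquad(Y_{s-1}\subset U\subset Y_s),
\end{equation}
with equality for $U=Y_{s-1}$. The concave function $P(x)=\sum_{s=1}^{l+1}b_s\min(x,y_s)$ has slope $\mu_s$ on $[y_{s-1},y_s]$. So $P(y_s)=Qp-\rho(Y_s)$, and in particular $\sum_sb_sy_s=Qp$. When $N=n$, inequality~\eqref{psi} gives $\psi\ge0$, and then $l=0$.

\begin{lem}\label{flag}
We have $y+p\le d$, and $\rho(U)\ge P(a)$ whenever $U$ has codimension $a$ with $1\le a<y+p$.
\end{lem}

\begin{proof}
For $l=0$ this follows from~\eqref{semistable}. Let $l\ge1$ and put $H(x)=P(x)-Rx/u$, so that $H(y_s)=-\psi(Y_s)$. The function $H$ vanishes at $0$ and $d$, and its slopes strictly decrease. Hence $\psi(Y_s)<0$ for $1\le s\le l$.

By Lemma~\ref{num}(i), we have $y+p\le(p+1)y<d$. Moreover $H(x)\le\frac cu(d-(p+1)x)$ at $y_0,\dots,y_l$, hence on all of $[0,y]$. As $H$ is affine on $[y,d]$, it follows that
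\[
H(a)\le\frac cu\,(d-a)\,\theta\big(\min(a,y)\big).
\]
For $1\le a<y+p$ we have $a'\le\min(a,y)$, so $\theta(a')\ge\theta(\min(a,y))\ge\theta(y)>0$. Lemma~\ref{num}(ii) now gives $\psi(U)\ge H(a)$, which is the assertion.
\end{proof}

\subsection{An a priori estimate}

\begin{pro}\label{apriori}
Every Hermitian norm $h$ on $V$ satisfies
\[
\sum_{i=1}^qw_i\,\ell_h(W_i)\ge\tau\Lambda_p(h)+\sum_{s=1}^{l+1}b_s\,\ell_h(Y_s)-C.
\]
\end{pro}

\begin{proof}
Since $p\sum w_i=\tau p+\sum b_sy_s$, the inequality is unaffected by rescaling $h$. So we may assume that $\lambda_{y+p}=0$. We treat $h^+$ and $h^-$ separately.

The exponents of $h^+$ vanish from the index $y+p$ on, and $\Lambda_p(h^+)=\Lambda_p(h)$. Lemmas~\ref{HM} and~\ref{flag}, together with~\eqref{Lambda}, give
\begin{equation}\label{plus}
\sum_iw_i\,\ell_{h^+}(W_i)\ge\tau\Lambda_p(h)+\sum_sb_s\Lambda_{y_s}(h^+)-C.
\end{equation}

Let $h_s$ be the norm induced by $h^-$ on $Y_s/Y_{s-1}$. For $Y_{s-1}\subset U\subset Y_s$, the image of $W_i^s$ in $Y_s/U$ has dimension $r_i(U)-r_i(Y_s)$. If $s\le l$, both $U$ and $Y_s$ have codimension at least $p$ in $V$, so the weighted sum of these dimensions is $\rho(U)-\rho(Y_s)$. If $s=l+1$, it is $\rho(U)+\tau\min(\dim V/U,p)$. By~\eqref{semistable} and Lemma~\ref{HM},
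\begin{equation}\label{piece}
\sum_iw_i\,\ell_{h_s}(W_i^s)\ge\mu_s\,\ell_{h_s}(Y_s/Y_{s-1})-C
\end{equation}
for $s\le l$. For $s=l+1$ we get the same with the extra term $\tau\Lambda_p(h_{l+1})$ on the right.

This extra term is nonnegative. Indeed, the scalar product of $h^-$ agrees with the fixed one whenever one argument lies in $Z=\mathrm{span}(e_1,\dots,e_{y+p})$. The vectors of $Z$ orthogonal to $Y_l$ form a space of dimension at least $p$, and they are orthogonal to $Y_l$ for both norms. So the two quotient norms coincide on a $p$-dimensional subspace of $V/Y_l$, which shows that $\Lambda_p(h_{l+1})\ge0$.

Thus~\eqref{piece} holds for every $s$. Summing over $s$ and using Lemma~\ref{graded}, we find
\begin{equation}\label{minus}
\sum_iw_i\,\ell_{h^-}(W_i)\ge\sum_sb_s\,\ell_{h^-}(Y_s)-C.
\end{equation}
Add~\eqref{plus} and~\eqref{minus}. Then apply the left inequality of Lemma~\ref{cut} to the $W_i$ and the right one to the $Y_s$. The sign of $b_{l+1}$ does not matter, because equality holds for $Y_{l+1}=V$.
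\end{proof}

\subsection{A vanishing order estimate}\label{vanish}

Fix $z_0\in\C$, and let $0=\alpha_1<\dots<\alpha_d$ be the orders at $z_0$ of the nonzero elements of $V$. Put $\beta_a=\alpha_a-a+1$ and $D_a=\beta_1+\dots+\beta_a$. Note that $0=\beta_1\le\dots\le\beta_d$.

For $U\subset V$ of dimension $j$, let $I(U)$ be the set of the $j$ indices $a$ for which $\alpha_a$ is the order of an element of $U$. Put $\sigma(U)=\sum_{a\in I(U)}\beta_a\ge D_j$. The order of the Wronskian of $j$ functions with distinct orders is the sum of these orders minus $j(j-1)/2$. Hence
\begin{equation}\label{ordW}
\ord_{z_0}\Wr U-\sigma(U)=\sum_{a\in I(U)}a-\frac{j(j+1)}2\ \in\ [0,\,j(d-j)].
\end{equation}
In particular $\mathcal D(z_0)=D_p$.

\begin{pro}\label{divisors}
At every point of $\C$,
\[
\sum_iw_i\,(\Wr W_i)_0-\sum_sb_s\,(\Wr Y_s)_0-\tau\mathcal D\le\sum_iw_i\min\{F_k^*A_i,\,pu\}.
\]
\end{pro}

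\begin{proof}
Choose an orthonormal basis of $V$ with $\ord_{z_0}e_a=\alpha_a$. For $t>0$, let $h_t$ be the norm with this orthogonal basis and exponents $-t\beta_a$. The Pl\"ucker coordinate of $U$ indexed by $I(U)$ is nonzero, and the index set of any nonzero coordinate is termwise at least $I(U)$. So~\eqref{ell} gives $\ell_{h_t}(U)=-t\sigma(U)+O(1)$. Letting $t\to\infty$ in Proposition~\ref{apriori}, we get
\[
\sum_iw_i\,\sigma(W_i)\le\tau D_p+\sum_sb_s\,\sigma(Y_s)\le\tau D_p+\sum_sb_s\ord_{z_0}\Wr Y_s.
\]
The last step uses~\eqref{ordW}, which shows in particular that $\sigma(V)=\ord_{z_0}\Wr V$. Finally, $\ord_{z_0}\Wr W_i-\sigma(W_i)$ is at most $pu$ by~\eqref{ordW}, and it is at most $\ord_{z_0}\Wr W_i-D_p=(F_k^*A_i)(z_0)$.
\end{proof}

\subsection{An application of the logarithmic derivative lemma}\label{logder}

Put $\xi=\Wr(W_1)$ and $\nabla=\frac d{dz}-\frac{\xi'}{p\,\xi}$.

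\begin{lem}\label{LDL}
Let $U\subset V$ have dimension $j\ge1$. There are meromorphic functions $c^U_{ab}$, for $0\le b<j\le a\le d$, such that
\[
\nabla^av=\sum_{b<j}c^U_{ab}\,\nabla^bv\qquad(v\in U).
\]
They satisfy $m(r,c^U_{ab})=S_f(r)$. Their poles have order at most $d$ and lie among the zeros of $\xi\Wr(U)$.
\end{lem}

\begin{proof}
Take an orthonormal basis $v_1,\dots,v_j$ of $U$. Let $\Delta_t$ be the Wronskian of $v_1,\dots,v_t$, with $\Delta_0=1$, and put
\[
\chi_t=\frac{(\Delta_t/\Delta_{t-1})^p}\xi,\qquad\eta_t=\frac{\chi_t'}{p\,\chi_t}.
\]
The Frobenius factorization of the monic differential operator with kernel $U$ reads $(\nabla-\eta_j)\cdots(\nabla-\eta_1)$. Expanding it and differentiating, we obtain $c^U_{ab}$ as a differential polynomial in the $\eta_t$ of weight $a-b$, where $\eta_t^{(e)}$ has weight $e+1$. The $\eta_t$ have simple poles, so the poles of $c^U_{ab}$ have order at most $a-b$.

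The function $\chi_t$ does not change if all elements of $V$ are divided by one fixed nonzero element. Hence $T(r,\chi_t)=O(T_f(r))+S_f(r)$, and the logarithmic derivative lemma gives $m(r,c^U_{ab})=S_f(r)$. The location of the poles follows from Cramer's rule, since $\det(\nabla^bv_t)=\Wr(U)$.
\end{proof}

Away from the zeros of $\xi\Wr(V)$, define a Hermitian norm on $V$ by
\[
h_z(v)^2=\sum_{a=0}^n|\nabla^av(z)|^2.
\]
By the Cauchy--Binet formula,
\begin{equation}\label{compare}
0\le\ell_{h_z}(U)-\log|\Wr(U)(z)|\le\frac d2\log\Big(1+\sum_{a,b}|c^U_{ab}(z)|^2\Big).
\end{equation}
By Lemma~\ref{LDL}, the mean of the right side over $|z|=r$ is $S_f(r)$.

\subsection{End of the proof of the Main Theorem}

The left inequality in~\eqref{compare}, applied to the coordinate subspaces of dimension $p$, gives $\Lambda_p(h_z)\ge\log\|\widetilde F_k(z)\|-O(1)$. Apply Proposition~\ref{apriori} to $h_z$ and average over $|z|=r$. By~\eqref{compare}, \eqref{Tk} and Jensen's formula,
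\[
\tau\,T_{F_k}(r)\le\sum_iw_iN\big(r,(\Wr W_i)_0\big)-\sum_sb_sN\big(r,(\Wr Y_s)_0\big)-\tau N(r,\mathcal D)+S_f(r).
\]
By Proposition~\ref{divisors}, the right side is at most $\sum_iw_iN^{[pu]}_{F_k}(r,A_i)+S_f(r)$. \qed

\section{Proof of Theorem~\ref{B}}\label{proofB}

Here $N=n$ and the position is arbitrary. Formulas~\eqref{ordW} and~\eqref{compare} and Lemma~\ref{LDL} remain valid. Consider the algebra
\[
B=\{b\in\End(V):bW_i\subset W_i\text{ for all }i\}.
\]
Then $G\cong B^\times/\C^\times$, and the family splits exactly when $B$ has an idempotent other than $0$ and $1$. Such an idempotent gives a torus in $G$. If there is none, then $B$ is local, so $B=\C\oplus J$ with $J$ strictly upper triangular in a suitable basis. In that case $G$ is unipotent, and it is trivial if and only if $J=0$.

In the next two subsections we assume that the family does not split and that $f$ is linearly nondegenerate. We put $\Xi(r)=\sum_iN^{[1]}_{F_k}(r,A_i)$.

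\subsection{An estimate for stationary points}

\begin{lem}\label{stationary}
We have $N^{[1]}\big(r,(\Wr V)_0\big)\le C\,\Xi(r)+S_f(r)$, where $C$ depends only on $n$ and $q$.
\end{lem}

\begin{proof}
We have $\sum W_i=V$ and $\bigcap W_i=0$. Otherwise this sum or this intersection, together with any complement, would split the family.

Replacing two members of a list of subspaces by their sum and their intersection preserves the total sum, the total intersection and the sum of the dimensions. Start from $W_1,\dots,W_q$. First accumulate the sum in the first place, then accumulate the intersection of the other members in the last place. We reach subspaces $Z_1=V,Z_2,\dots,Z_q=0$, whose dimensions $j_i$ add up to $qp$. By~\eqref{submod}, $\sum\ell_h(Z_i)\le\sum\ell_h(W_i)+O(1)$ for all $h$. So by~\eqref{compare} the meromorphic function $\varphi=\prod\Wr Z_i\big/\prod\Wr W_i$ satisfies
\[
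\log|\varphi|\le\frac d2\sum_i\log\Big(1+\sum_{a,b}|c^{W_i}_{ab}|^2\Big)+O(1).
\]
Hence $m(r,\varphi)=S_f(r)$, and the orders of the poles of $\varphi$ are bounded in terms of $n$ and $q$.

Suppose that $F_k(z_0)$ lies on no $A_i$. Then every $\Wr W_i$ has order $D_p$ at $z_0$, and~\eqref{ordW} gives
\[
\ord_{z_0}\varphi\ge\sum_i\big(D_{j_i}-D_p-(j_i-p)\beta_p\big).
\]
Each term is nonnegative because the $\beta_a$ are nondecreasing. The first term is at least $\beta_d-\beta_p$, and the last is at least $\beta_p-\beta_1=\beta_p$. Thus $\ord_{z_0}\varphi\ge\beta_d$.

So outside $\bigcup F_k^{-1}(A_i)$, the function $\varphi$ has no poles, and it vanishes at every zero of $\Wr V$. The first fact gives $T(r,\varphi)\le C\,\Xi(r)+S_f(r)$. The second fact and the First Main Theorem complete the proof.
\end{proof}

\subsection{Recovering the curve}

Let $\mathcal M$ be the field of meromorphic functions on $\C$, and let $\mathcal K$ be the subfield of those $g$ with $T(r,g)\le O(\Xi(r))+S_f(r)$. A zero of $\Wr W_i$ either lies in $F_k^{-1}(A_i)$ or is a zero of $\Wr V$. By Lemmas~\ref{LDL} and~\ref{stationary}, all the functions $c^{W_i}_{ab}$ and $c^V_{ab}$ therefore belong to $\mathcal K$, with implied constants depending only on $n$ and $q$.

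Let $M:V\otimes\mathcal M\to\mathcal M^d$ be the isomorphism sending $v\in V$ to $(v,\nabla v,\dots,\nabla^nv)$. The first row of its matrix is $\widetilde f$. The space $M(W_i\otimes\mathcal M)$ is cut out by the equations $x_a=\sum_{b<p}c^{W_i}_{ab}x_b$ for $p\le a\le n$. Consequently the conditions
\begin{equation}\label{system}
X(W_i)\subset M(W_i\otimes\mathcal M)\qquad(1\le i\le q)
\end{equation}
form a homogeneous linear system over $\mathcal K$ in the entries of a $d\times d$ matrix $X$. Its space of solutions over $\mathcal M$ is $M\cdot(B\otimes\mathcal M)$. This space is spanned by solutions over $\mathcal K$, and the determinant does not vanish identically on it. Since $\mathcal K$ is infinite, some solution $X$ over $\mathcal K$ is invertible. Thus
\begin{equation}\label{factor}
M=\zeta X\gamma,\qquad\zeta\in\mathcal M^\times,\quad\gamma\in1+J\otimes\mathcal M.
\end{equation}

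If $G$ is trivial, then $\gamma=1$ and $f$ is represented by the first row of $X$. The solution space is then one-dimensional, so by Cramer's rule we may take the entries of $X$ to be signed minors of~\eqref{system}. This gives the inequality in (b), with $C$ depending only on $n$ and $q$.

Next let $J$ be arbitrary, and suppose that the family is exceptional for a transcendental $f$. Then $\Xi(r)=O(\log r)$, so all elements of $\mathcal K$ have characteristic $S_f(r)$, and $\mathcal K$ is closed under differentiation. We have $\nabla M=\Gamma M$, where $\Gamma$ is the companion matrix formed from the $c^V_{db}\in\mathcal K$. Substituting~\eqref{factor} gives
\[
\Omega:=\gamma'\gamma^{-1}=X^{-1}\Gamma X-X^{-1}X'-\frac{\nabla\zeta}\zeta\,\mathrm{Id}.
\]
The matrix $\Omega$ is strictly upper triangular, so all its entries lie in $\mathcal K$, and
\begin{equation}\label{integrate}
\gamma_{ab}'=\sum_{e>a}\Omega_{ae}\gamma_{eb}.
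\end{equation}

We now use the theorem of Hayman and Miles~\cite{HM}: {\it if $g$ is a transcendental meromorphic function and $\epsilon>0$, then $T(r,g)=O(T(r,g'))$ outside a set of upper logarithmic density less than $\epsilon$.} Apply it with $\epsilon=1/d^2$ to each transcendental entry of $\gamma$. Descending induction on $a$ in~\eqref{integrate} shows that all entries of $\gamma$ have characteristic $O(\log T_f(r)+\log r)$ outside a set of upper logarithmic density less than $1$. As $f$ is represented by the first row of $X\gamma$, we get $T_f(r)=O(\log r)$ along a sequence tending to infinity. So $f$ is rational, a contradiction. This proves the ``only if'' part of (a).

\subsection{The converse statements}

Suppose that the family splits along $E_1\oplus E_2$. Let $P_j:\C\to E_j\setminus\{0\}$ be a polynomial curve spanning $E_j$, and put $\widetilde f=P_1+e^zP_2$. This curve is transcendental and linearly nondegenerate. Each $W_i$ has a basis made of polynomials and of polynomials times $e^z$. So $\Wr W_i$ is a power of $e^z$ times a nonzero polynomial, and the family is exceptional. This finishes (a), and it shows that the inequality in (b) fails for a split family.

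It remains to disprove that inequality when $J\ne0$. We use an example of Hayman~\cite{Ha}: {\it there is a transcendental entire function $g$ such that, for every $K$, the set where $T(r,g)>K\,T(r,g')$ has infinite measure.} Choose $\nu\in J$ with $\nu\ne0$ and $\nu^2=0$. Let $P(z)=(1,z,\dots,z^n)$, and define $\widetilde f$ by
\[
v\circ\widetilde f=v\circ P+g\cdot(\nu v)\circ P\qquad\text{for all linear forms }v.
\]
Since $g$ is transcendental, $f$ is linearly nondegenerate. If $\nu v\ne0$, then $(v\circ\widetilde f)/((\nu v)\circ\widetilde f)-g$ is rational. Hence $T_f(r)=T(r,g)+O(\log r)$.

On $W_i$, the operator $1+g\nu$ has determinant $1$, and
\[
\frac d{dz}\circ(1+g\nu)=(1+g\nu)\circ\Big(\frac d{dz}+g'\nu\Big).
\]
Therefore $\Wr W_i$ is a polynomial in $z,g',\dots,g^{(k)}$, and $N_{F_k}(r,A_i)\le O(T(r,g'))+S_f(r)$. The inequality in (b) would give $T(r,g)=O(T(r,g'))$ outside a set of finite measure, which is false. \qed

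\begin{rem}\label{four}
If $n=2k+1$, four generic subspaces $W_i\subset\C^p\oplus\C^p$ can be brought to the two axes, the diagonal and the graph of a matrix. The algebra $B$ is the centralizer of that matrix. For $p\ge2$ a generic matrix is diagonalizable, so the family splits. For a single Jordan block it does not split. Thus Picard's theorem for tangent lines in $\PP^3(\C)$ fails for four generic lines, yet holds for four skew lines having exactly one common transversal.
\end{rem}

\section{Some applications}\label{appl}

\subsection{A defect relation}

\begin{proof}[Proof of Theorem~\ref{A}]
Inequality~\eqref{SMT} is trivial for $q\le Q$. For $q>Q$, take $w_i=\sqrt{Q/q}$ in the Main Theorem.

Let $\delta_i$ be the defects in~\eqref{DR}, and suppose that $\Sigma:=\sum\delta_i^2>Q$. The weights $w_i=\delta_i\sqrt{Q/\Sigma}$ are admissible. Divide the Main Theorem by $T_{F_k}(r)$, and let $r\to\infty$ outside the exceptional set. We get $\sqrt{Q\Sigma}=\sum w_i\delta_i\le Q$, a contradiction.
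\end{proof}

\subsection{Sharpness}\label{sharp}

\begin{pro}\label{example}
Let $0\le k<n\le N$. A generic family with
\[
q_0=\Big\lfloor\frac N{k+1}\Big\rfloor+\Big\lfloor\frac{n(N-n+1)}{n-k}\Big\rfloor
\]
members is exceptional for some transcendental entire curve whose span has dimension $n$.
\end{pro}

\begin{proof}
Divide the family into two groups, whose sizes are the two summands of $q_0$. The centers of the first group contain a common point $[x]$.

On the Grassmannian of $n$-dimensional subspaces $E\subset\C^{N+1}$, which has dimension $n(c+1)$, the condition $\rk_iE\le k$ defines a special Schubert variety of codimension $u$. By Pieri's rule, the product of the classes coming from the second group is nonzero. By Kleiman's theorem, some $E$ then has $\rk_iE=k$ for all $i$ in the second group.

Move the first group and $x$ together by a generic linear map. Then $x\notin E$, $\rk_iE=p$ in the first group, and $\rk_i(E+\C x)=p$ in the second. The families admitting such a pair $(x,E)$ thus form a dense constructible set, which contains a nonempty Zariski open set. For them, the restricted family splits along $E\oplus\C x$, and Theorem~\ref{B}(a) applies.
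\end{proof}

All the defects in Proposition~\ref{example} equal $1$. Since $Q=\frac{N+1}p+\frac{d+(n+2)c}u$, we have
\[
q_0\ge\frac{N+1}p+\frac{d+nc}u-2=Q-2-\frac{2c}u\ge\frac n{n+2}\,Q-2.
\]
These are the lower bounds announced in the introduction. For $N=n=2k+1\ge3$, Remark~\ref{four} gives four defects equal to $1$, so equality holds in~\eqref{DR}.

\begin{rem}
No exponent smaller than $2$ gives a bound independent of the dimension. Let $N=n=2k+1$ with $p$ even. The osculating $k$-planes $L_t$ of the rational normal curve are Lagrangian for the invariant symplectic form, and they form a curve of degree $p^2$ in the Grassmannian. A generic $p$-dimensional subspace $E_1$ meets $p^2$ of them. Its symplectic orthogonal $E_2$ is a complement of $E_1$ and meets the same ones. Take these $L_t$ as centers, and put $\widetilde f=P_1+e^zP_2$, where $P_j=(1,z,\dots,z^k)$ in a basis of $E_j$.

Then $\widetilde F_k=\sum_{j=0}^pe^{jz}\Phi_j(z)$ with polynomial $\Phi_j$. The vectors $\Phi_0$ and $\Phi_p$ are nonzero constants lying on every $A_i$. Hence $T_{F_k}(r)=pr/\pi+O(\log r)$ and $N_{F_k}(r,A_i)\le(p-2)r/\pi+O(\log r)$. All $p^2$ defects are at least $2/p$, so $\sum\delta_i^\alpha$ is unbounded in $p$ when $0<\alpha<2$.
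\end{rem}

\subsection{Picard theorems}

\begin{proof}[Proof of Theorem~\ref{C}(a)]
Here $n=N$, and the hypothesis gives $qpu\ge d^2-1$. The equality $qpu=(p+u)^2$ forces $p=u$ and $q=4$, as one sees after dividing by $\gcd(p,u)^2$. Our hypothesis allows this only for $N=1$, where we discard one of the four points. So we may assume that $qpu>d^2$ or $qpu=d^2-1$. By Theorem~\ref{B}(a), it suffices to show that the family does not split.

Suppose that it splits, with $\dim E_1=a$ and $\dim E_2=b$, and put $x_i=\rk_iE_1$. After exchanging $E_1$ and $E_2$ if necessary, the mean of the $x_i$ is $pa/d+\epsilon$ with $\epsilon\ge0$. Condition~\eqref{SGP} for $E_2$ reads $\sum x_i(b-p+x_i)\le ab$. By convexity,
\[
q\Big(\frac{pa}d+\epsilon\Big)\Big(\frac{ub}d+\epsilon\Big)\le ab,\qquad\text{hence}\qquad qd\epsilon\,(pa+ub)\le(d^2-qpu)\,ab.
\]
This excludes $qpu>d^2$. If $qpu=d^2-1$, then $qp$ is prime to $d$, so the integer $qd\epsilon=d\sum x_i-qpa$ is nonzero. Thus $pa+ub\le ab$. But $a+b=p+u$ implies $p\ge b$ or $u\ge a$, a contradiction.

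For sharpness, the case $p=u\ge2$, $q=4$ is Remark~\ref{four}. In all other cases a smaller $q$ has $qpu<d^2-1=\dim\mathrm{PGL}_d(\C)$, so $B\ne\C$ for every family. Regard $(V;W_1,\dots,W_q)$ as a representation of the star-shaped quiver. A theorem of Kac~\cite{Kac} states that {\it if the generic representation of a given dimension vector is indecomposable, then its only endomorphisms are the scalars.} Hence a generic family splits, and Theorem~\ref{B}(a) provides the curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(b)]
Put $s=N-k$, and suppose that the family is exceptional for such a curve. By Theorem~\ref{B}(a), its restriction to the span of the curve splits along some $E_1\oplus E_2$. Let $a\ge b$ be the dimensions of $E_1$ and $E_2$, so that $a+b=p+u$ with $u\ge1$. With $x_i=\rk_iE_1$, condition~\eqref{SGP} gives
\[
\sum_i(a-x_i)(p-x_i)\le a(p+s-a),\qquad\sum_ix_i(b-p+x_i)\le b(p+s-b).
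\]
Let $q_1$ count the indices with $x_i<\min(a,p)$, and let $q_2$ count the others. The first inequality gives $q_1\le a(p+s-a)/(1+|p-a|)$.

If $a\ge p$, then $a\le p(1+a-p)$, so $q_1\le ps$. Each of the other indices contributes $pb$ to the second sum, so $q_2\le\lfloor N/p\rfloor$.

If $a<p$, then $a\ge2$ and $t:=p-a+1\ge2$. Hence $q_1\le a(t+s-1)/t\le a(s+1)/2$. Each of the other indices contributes $au$ to the second sum. Since $b=t+u-1\le tu$ and $p+s-b\le a+s-1$, we get $q_2\le t(a+s-1)/a\le t(s+1)/2$. Thus $q\le(p+1)(s+1)/2\le ps+1$.

In both cases $q\le ps+\lfloor N/p\rfloor$, contrary to the hypothesis. Sharpness is Proposition~\ref{example} with $n=k+1$.
\end{proof}

\subsection{Ramification Theorem}

\begin{cor}
In the setting of Theorem~\ref{A}, suppose that every point of $F_k^*A_i$ has multiplicity at least $m_i\in\mathbb N\cup\{\infty\}$. Then
\[
\sum_{i=1}^q\max\Big\{0,\,1-\frac{(k+1)(n-k)}{m_i}\Big\}^2\le Q.
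\]
\end{cor}

\begin{proof}
We have $N^{[pu]}_{F_k}(r,A_i)\le\frac{pu}{m_i}N_{F_k}(r,A_i)\le\frac{pu}{m_i}T_{F_k}(r)+O(1)$. So the truncated defect of $A_i$ is at least $1-pu/m_i$, and~\eqref{DR} applies.
\end{proof}

\end{document}
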